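\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rmks}[theorem]{Remarks}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Robust quasi-isometric embeddings from one nilpotent matrix]{Robust non-Anosov quasi-isometric embeddings from one nilpotent matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
Let $\K=\R$ or $\C$. Tsouvalas proved that certain free products of uniform lattices in $\Sp(n,1)$ have open sets of Zariski dense, non-locally rigid quasi-isometric embeddings in $\SL_m(\K)$, none of which is Anosov. We give a short proof with explicit matrices. It applies to every torsion-free uniform lattice and to a larger range of dimensions, which includes $m\geq 28$ over $\R$ and $m\geq 14$ over $\C$.
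\end{abstract}

\maketitle

\section{Introduction}

An Anosov representation of a hyperbolic group, in the sense of Labourie \cite{Labourie} and Guichard--Wienhard \cite{GW}, is a \emph{robust quasi-isometric embedding}: all representations near it are quasi-isometric embeddings. For non-rigid Kleinian groups, Sullivan \cite{Sullivan} showed that this kind of stability characterizes convex cocompactness. Potrie \cite{Potrie} and Kassel \cite{Kassel} raised versions of the following question.

\begin{question}\label{question}
Must a non-locally rigid, robust quasi-isometric embedding of a hyperbolic group in a semisimple Lie group of higher rank be Anosov?
\end{question}

Let $\K=\R$ or $\C$, and let $d(n)$ be the least dimension of a real irreducible $1$-proximal representation of $\Sp(n,1)$. Tsouvalas answered Question \ref{question} negatively with the following result.

\begin{theorem}[{\cite[Thm. 1.2]{T1}}]\label{main}
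For all integers $n\geq 2$ and $m>\frac12 d(n)^2$, one can find uniform lattices $\Gamma_1,\ldots,\Gamma_\ell<\Sp(n,1)$ and a non-empty open set $\Omega\subset\Hom(\Gamma_1\ast\cdots\ast\Gamma_\ell,\SL_m(\K))$ such that each $\phi\in\Omega$:

\noindent\textup{(i)} is a quasi-isometric embedding;\\
\textup{(ii)} is not $k$-Anosov for any $k=1,\ldots,m-1$;\\
\textup{(iii)} is Zariski dense in $\SL_m(\K)$ and is not locally rigid.
\end{theorem}

The purpose of this note is to give a simpler proof. The argument yields somewhat more. Let $\kappa:=\dim_\K\HH$, so that $\kappa=4$ for $\K=\R$ and $\kappa=2$ for $\K=\C$.

\begin{theorem}\label{strong}
Let $n\geq 2$, $m\geq\kappa(2n+3)$ and $\ell=1+\dim_\R\SL_m(\K)$. For every torsion-free uniform lattice $\Gamma<\Sp(n,1)$, the conclusion of Theorem \ref{main} holds with $\Gamma_1=\cdots=\Gamma_\ell=\Gamma$.
\end{theorem}

We keep the plan of \cite{T1}. One combines locally rigid representations whose singular value gaps occur at different indices, and then moves the free factors by conjugation to obtain (iii). The simplification lies mainly in the proof of (i). In \cite{T1} the factors are built from a proximal representation. The ping-pong uses Anosov limit maps, a transverse flag supplied by convex projective geometry, finite-index subgroups, and separate estimates for the two kinds of factor. We use instead the standard representation on $\HH^{n+1}$, which is not proximal. Here the corner entry of a matrix $g\in\Sp(n,1)$ is comparable to the norm of $g$. A single square-zero matrix $N$ detects this entry in both kinds of factor. We conjugate the $i$-th factor by $I+iTN$ for a large constant $T$, and (i) follows from the triangle inequality.

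The rest is also shorter. The open mapping theorem for group actions, a dimension count in the Lie algebra and Schur's lemma take the place of the appendix and the centralizer computations of \cite{T1}. As in that paper, local rigidity is the one deep input. We use no result of \cite{T1}.

Our ping-pong has precedents. Matrices $I+sN$ with $N^2=0$ are the generalized transvections with which Gon\c{c}alves--Passman \cite{GP} produce free products. An added trivial summand is used to form free products by Danciger--Gu\'eritaud--Kassel \cite{DGK} and Tsouvalas--Weisman \cite{TW}. The closest argument we know is in \cite[\S2]{T3}, over non-Archimedean fields, where that summand serves, as it does here, to subtract from a large matrix coefficient its value at the identity. Ping-pong lemmas that keep track of norms appear in \cite{CLP,T1,T2}. Finally, \cite{T2} gives non-Anosov robust quasi-isometric embeddings in all dimensions $m\geq3$. Those examples are virtually free groups with torsion and do not give Theorem \ref{main}.

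\section{Background}\label{background}

Throughout, $\G:=\SL_m(\K)$, and $\mathfrak g$ is its Lie algebra, viewed over $\R$. The group $\G$ is connected and $\mathfrak g$ is simple. Vectors carry the Euclidean norm and matrices the operator norm. We write $\sigma_1(A)\geq\cdots\geq\sigma_m(A)$ for the singular values of $A$. Conjugating by $h$ changes each of them by a factor of at most $\|h\|\,\|h^{-1}\|$.

\subsection{Quasi-isometric embeddings and Anosov representations}
Let $\Delta$ be a finitely generated group with word length $|\cdot|$. A representation $\phi:\Delta\to\G$ is a \emph{quasi-isometric embedding} if $\frac{\sigma_1}{\sigma_m}(\phi(\gamma))\geq e^{a|\gamma|-C}$ for some $a,C>0$ and all $\gamma\in\Delta$. Since $\sigma_m\leq1$ on $\G$, it suffices to have such a bound for $\|\phi(\gamma)\|$. It is \emph{$k$-Anosov} if a bound of the same form holds for $\frac{\sigma_k}{\sigma_{k+1}}(\phi(\gamma))$; see \cite{KLP,BPS}. It is \emph{locally rigid} if all representations close enough to $\phi$ are conjugate to $\phi$.

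\subsection{Lattices in $\Sp(n,1)$}
Let $n\geq2$. We regard $\HH^{n+1}$ as a Euclidean or Hermitian $\K$-vector space, with $\K\subset\HH$ acting on the right. Its coordinates are $x_0,\ldots,x_n$, and $e_0:=(1,0,\ldots,0)^{\mathsf t}$. The group $\Sp(n,1)$ consists of the quaternionic matrices $g=(g_{ij})_{i,j=0}^n$, acting on the left, that preserve $|x_0|^2-|x_1|^2-\cdots-|x_n|^2$. Each has a Cartan decomposition
\[
g=b\,a_t\,b',\qquad b,b'\in\Sp(1)\times\Sp(n),\qquad
a_t=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}\oplus I_{n-1}.
\]
Here $t=t(g)\geq0$ is the displacement of the base point of quaternionic hyperbolic space. Thus the singular values of $g$ over $\K$ are $e^{t}$ and $e^{-t}$, each repeated $\kappa$ times, together with $1$'s. Moreover
\begin{equation}\label{corner}
|g_{00}|=\cosh t(g).
\end{equation}

Let $\Gamma<\Sp(n,1)$ be a torsion-free uniform lattice. Then $t(\gamma)>0$ for $\gamma\in\Gamma\smallsetminus\{1\}$. By the \v{S}varc--Milnor lemma there is therefore $\alpha>0$ with
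\begin{equation}\label{milnor}
t(\gamma)\geq\alpha|\gamma|\qquad\forall\gamma\in\Gamma.
\end{equation}

We quote two classical theorems.

\smallskip
\noindent(a) \emph{For every finite-dimensional real representation $V$ of $\Sp(n,1)$, one has $H^1(\Gamma,V)=0$.} This is due to Raghunathan \cite{Rag}, the trivial summands being covered by property (T) \cite{Kostant}. See \cite{Starkov} for a more general statement.

\smallskip
\noindent(b) \emph{If $\tau:\Gamma\to\G$ satisfies $H^1(\Gamma,\mathfrak g_{\Ad\tau})=0$, then its orbit under conjugation is open in $\Hom(\Gamma,\G)$.} This is due to Weil \cite{Weil}.

\begin{lemma}\label{open}
For every continuous homomorphism $\tau:\Sp(n,1)\to\G$, the map $\G\to\Hom(\Gamma,\G)$, $h\mapsto h\,\tau|_\Gamma\,h^{-1}$, is open.
\end{lemma}

\begin{proof}
By (a) and (b), the image is open in the locally compact Hausdorff space $\Hom(\Gamma,\G)$, so it is itself locally compact. A transitive continuous action of a second countable locally compact group on a locally compact Hausdorff space has open orbit maps \cite[Ch. II, Thm. 3.2]{Helgason}.
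\end{proof}

\subsection{A ping-pong lemma}
The next estimate involves only linear algebra.

\begin{lemma}\label{pingpong}
Let $N$ be an $m\times m$ matrix of norm $1$ with image $E$, and let $0<c\leq1$. Suppose that matrices $A_1,\ldots,A_p$ and real numbers $\lambda_j>0$ and $s_j$ satisfy
\[
\|A_j\|\leq2\lambda_j,\qquad \|NA_jv\|\geq c\lambda_j\|v\|\ \ \forall v\in E,\qquad |s_j|\geq 24c^{-2}.
\]
Then $\|(I+s_1N)A_1\cdots(I+s_pN)A_p\|\geq\lambda_1\cdots\lambda_p$.
\end{lemma}

\begin{proof}
Call a pair of vectors $(v,v')$ \emph{admissible} if $v\in E$ and $\|v'\|\leq\frac c4\|v\|$. For such a pair, $(I+s_jN)A_j(v+v')=u+u'$, where $u:=s_jNA_j(v+v')\in E$ and $u':=A_j(v+v')$. We have
\[
\|u\|\geq\frac{24}{c^2}\Big(c\lambda_j-2\lambda_j\cdot\frac c4\Big)\|v\|=\frac{12}{c}\lambda_j\|v\|,
\qquad
\|u'\|\leq3\lambda_j\|v\|\leq\frac c4\|u\|.
\]
So $(u,u')$ is again admissible. Start from $(v,0)$, with $v\in E$ a unit vector, and apply the $p$ factors from right to left. The resulting admissible pair $(u,u')$ satisfies $\|u+u'\|\geq\frac34\|u\|\geq\frac34\,12^p\lambda_1\cdots\lambda_p$.
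\end{proof}

\section{Quasi-isometrically embedded free products of lattices}\label{qi}

Let $m\geq\kappa(2n+3)$ and $r:=m-\kappa(2n+3)$. Write $\K^m$ as an orthogonal sum
\[
\K^m=\HH^{n+1}\oplus\HH^{n+1}\oplus\HH\oplus\K^r.
\]
For $\ell\geq2$, define representations $\tau_1,\ldots,\tau_\ell$ of $\Sp(n,1)$ by
\[
\tau_1(g)(x,y,z,u):=(gx,gy,z,u),\qquad \tau_i(g)(x,y,z,u):=(gx,y,z,u)\quad(i\geq2).
\]
They take values in $\G$ because $\Sp(n,1)$ is perfect, and $\|\tau_i(g)\|=e^{t(g)}$ for every $i$.

Let $\Gamma_1,\ldots,\Gamma_\ell$ be copies of $\Gamma$. Give $\Delta:=\Gamma_1\ast\cdots\ast\Gamma_\ell$ the word length defined by the union of their generating sets. For $h=(h_1,\ldots,h_\ell)\in\G^\ell$, let $\phi_h:\Delta\to\G$ be the representation with
\[
\phi_h(\gamma)=h_i\tau_i(\gamma)h_i^{-1},\qquad\gamma\in\Gamma_i.
\]

\begin{theorem}\label{stable}
There are non-empty open sets $U_1,\ldots,U_\ell\subset\G$ such that $\phi_h$ is a quasi-isometric embedding for every $h\in U_1\times\cdots\times U_\ell$.
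\end{theorem}

\begin{proof}
\emph{Step 1: The matrix $N$.} Define a $\K$-linear map by
\[
N(x,y,z,u):=\tfrac12\big(e_0(x_0-z),\,0,\,x_0-z,\,0\big).
\]
It has norm $1$, its image is $E=\{(e_0q,0,q,0):q\in\HH\}$, and $N^2=0$. For $v=(e_0q,0,q,0)\in E$, $g\in\Sp(n,1)$ and every $i$,
\[
N\tau_i(g)v=\tfrac12\big(e_0(g_{00}-1)q,\,0,\,(g_{00}-1)q,\,0\big).
\]
This vector has norm $\frac12|g_{00}-1|\,\|v\|$. By (\ref{corner}), with $t=t(g)$,
\[
|g_{00}-1|\geq\cosh t-1=\tfrac12(1-e^{-t})^2e^t.
\]
Put $c:=\frac18(1-e^{-\alpha})^2$. Non-trivial elements of $\Gamma$ have $t(\gamma)\geq\alpha$ by (\ref{milnor}), so
\begin{equation}\label{key}
\|N\tau_i(\gamma)v\|\geq2c\,e^{t(\gamma)}\|v\|\qquad\forall\gamma\in\Gamma\smallsetminus\{1\},\ v\in E.
\end{equation}

\smallskip
\noindent\emph{Step 2: The sets $U_i$.} Let $T:=24c^{-2}$ and $w_i:=I+iTN$ for $0\leq i\leq\ell$. Since $N^2=0$, we have $w_i\in\G$ and $w_i^{-1}w_j=I+(j-i)TN$. Choose an open neighbourhood $U$ of $I$ in $\G$ such that $\|fBf^{-1}-B\|\leq c\|B\|$ for all $f\in U$ and all matrices $B$. Set $U_i:=w_iU$.

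\smallskip
\noindent\emph{Step 3: Reduced words.} Let $h_i=w_if_i$ with $f_i\in U$. Write a non-trivial $\gamma\in\Delta$ as $\gamma_1\cdots\gamma_p$, where $\gamma_j\in\Gamma_{i_j}\smallsetminus\{1\}$ and consecutive indices $i_j$ differ. Put $i_0:=0$ and
\[
A_j:=f_{i_j}\tau_{i_j}(\gamma_j)f_{i_j}^{-1},\qquad\lambda_j:=e^{t(\gamma_j)},\qquad s_j:=(i_j-i_{j-1})T.
\]
Then $|s_j|\geq T$ and $\|A_j-\tau_{i_j}(\gamma_j)\|\leq c\lambda_j$. Hence $\|A_j\|\leq2\lambda_j$, and (\ref{key}) gives $\|NA_jv\|\geq c\lambda_j\|v\|$ for $v\in E$. As $\phi_h(\gamma_j)=w_{i_j}A_jw_{i_j}^{-1}$, we have
\[
\phi_h(\gamma)\,w_{i_p}=(I+s_1N)A_1\cdots(I+s_pN)A_p.
\]
Lemma \ref{pingpong}, the bound $\|w_{i_p}\|\leq1+\ell T$ and (\ref{milnor}) now yield
\begin{equation}\label{growth}
\|\phi_h(\gamma)\|\geq\frac{\lambda_1\cdots\lambda_p}{1+\ell T}\geq\frac{e^{\alpha|\gamma|}}{1+\ell T}.
\end{equation}
So $\phi_h$ is a quasi-isometric embedding.
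\end{proof}

\section{Proof of Theorems \ref{main} and \ref{strong}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{strong}]
We use the notation of Section \ref{qi}, with $\ell=1+\dim_\R\mathfrak g$. Zariski closures are taken in $\G$ viewed as a real algebraic group. For $\K=\C$, density in this sense implies density in the complex sense.

The group $\tau_2(\Gamma)=\cdots=\tau_\ell(\Gamma)$ is infinite, so its Zariski closure has positive dimension. Fix $X\neq0$ in the Lie algebra of this closure, and consider the open set
\[
\mathcal U:=\big\{h\in U_1\times\cdots\times U_\ell:\ \Ad(h_2)X,\ldots,\Ad(h_\ell)X\text{ is a basis of }\mathfrak g\big\}.
\]
We claim that $\mathcal U\neq\emptyset$. A linear form on $\mathfrak g$ that vanishes on $\Ad(U_i)X$ vanishes on $\Ad(\G)X$, by analyticity. The span of $\Ad(\G)X$ is a non-zero ideal, hence is $\mathfrak g$. So each set $\Ad(U_i)X$ spans $\mathfrak g$, and we can choose $h_2,\ldots,h_\ell$ in turn with $\Ad(h_i)X$ outside the span of the earlier vectors. This proves the claim.

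Since $\Hom(\Delta,\G)=\prod_i\Hom(\Gamma_i,\G)$, Lemma \ref{open} shows that $h\mapsto\phi_h$ is an open map. Therefore
\[
\Omega:=\{\phi_h:h\in\mathcal U\}
\]
is non-empty and open. We check the three properties for $\phi_h$, $h\in\mathcal U$.

\medskip
\noindent(i) This is Theorem \ref{stable}.

\medskip
\noindent(ii) On the image of $\tau_1$ we have $\sigma_k=\sigma_{k+1}$ unless $k\in\{2\kappa,m-2\kappa\}$. On the image of $\tau_2$ the same holds unless $k\in\{\kappa,m-\kappa\}$. These two sets are disjoint, because $m\geq7\kappa$. So for each $k$ there is $i\in\{1,2\}$ with
\[
\frac{\sigma_k}{\sigma_{k+1}}(\phi_h(\gamma))\leq\|h_i\|^2\|h_i^{-1}\|^2\qquad\forall\gamma\in\Gamma_i.
\]
As $\Gamma_i$ is infinite, $\phi_h$ is not $k$-Anosov.

\medskip
\noindent(iii) Let $\Lambda:=\phi_h(\Gamma_2\ast\cdots\ast\Gamma_\ell)$. The Lie algebra of the Zariski closure of $\Lambda$ contains the basis $\Ad(h_2)X,\ldots,\Ad(h_\ell)X$ of $\mathfrak g$. Since $\G$ is connected, $\Lambda$ is Zariski dense, and hence so is $\phi_h(\Delta)$.

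The infinite group $\phi_h(\Gamma_1)$ is not central in $\G$. Its centralizer is thus a proper subgroup of the connected group $\G$, and contains no neighbourhood of $I$. Take $f\in\G$ outside this centralizer and arbitrarily close to $I$, and let $h':=(fh_1,h_2,\ldots,h_\ell)$. Then $\phi_{h'}$ is arbitrarily close to $\phi_h$ and differs from it, but the two agree on $\Gamma_2\ast\cdots\ast\Gamma_\ell$. A matrix in $\mathsf{GL}_m(\K)$ conjugating $\phi_h$ to $\phi_{h'}$ would commute with $\Lambda$, hence with $\G$. It would be scalar, contradicting $\phi_{h'}\neq\phi_h$. So $\phi_h$ is not locally rigid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Torsion-free uniform lattices in $\Sp(n,1)$ exist by \cite{Borel} and Selberg's lemma. It remains to compare the bounds on $m$.

Let $V$ be a real irreducible $1$-proximal representation of $\Sp(n,1)$. The hyperbolic part of an element acting proximally is conjugate to some $a_t$ with $t>0$. So the top eigenspace of $a_t$ in $V$ is a line. This line is fixed by a minimal parabolic subgroup $P$, but not by $\Sp(n,1)$. In rank one $P$ is a maximal subgroup, so the orbit of the line in $\mathbb P(V)$ is a copy of $\Sp(n,1)/P\cong S^{4n-1}$. Hence $d(n)\geq4n$, and for $n\geq2$,
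\[
m>\tfrac12d(n)^2\geq8n^2\geq4(2n+3)\geq\kappa(2n+3).
\]
Theorem \ref{strong} therefore applies.
\end{proof}

The case $n=2$ of Theorem \ref{strong} lowers the bound $m\geq30$ obtained over $\C$ in \cite[Cor. 4.1]{T1}.

\begin{corollary}
Suppose that $\K=\C$ and $m\geq14$, or that $\K=\R$ and $m\geq28$. Then some free product of torsion-free uniform lattices in $\Sp(2,1)$ has a Zariski dense, non-locally rigid, robust quasi-isometric embedding in $\SL_m(\K)$ that lies outside the closure of the Anosov representations. \qed
\end{corollary}

\begin{rmks}
(i) The constants in (\ref{growth}) are the same for all representations in $\Omega$. These representations are discrete and have finite kernel, so they are faithful, $\Delta$ being torsion-free.

\smallskip
\noindent(ii) The large value of $\ell$ is used only for property (iii). With $\ell=2$, the set $\{\phi_h:h\in U_1\times U_2\}$ is already an open set of non-Anosov quasi-isometric embeddings of $\Gamma\ast\Gamma$.
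\end{rmks}

\end{document}
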